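\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\Aut{\operatorname{Aut}}
\def\Min{\operatorname{Min}}

\title[A short proof of local finiteness]{A short proof of local finiteness for the minimally displaced set of an irreducible automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francaviglia, Martino and Syrigos showed that the minimally displaced set of an irreducible, exponentially growing automorphism of a free product is uniformly locally finite in the relative Outer Space. We give a short proof of their theorem. It measures displacement by distances between non-free vertices instead of lengths of loops, and it quotes only the existence of train track maps at minimally displaced points. The resulting bound is explicit, and depends only on the displacement and on the dimension of the space.
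\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Overview}

This paper concerns the train track points of an automorphism of a free product.

To a free splitting $\G$ of a group $G$ one associates a deformation space $\O(\G)$ of $G$-trees (\cite{GL}), modelled on the Outer Space of Culler and Vogtmann (\cite{CV}). Such spaces are useful even when $G$ is free, because a reducible automorphism becomes irreducible relative to a maximal invariant system of free factors.

An automorphism $\phi$ preserving $\G$ moves each point of $\O(\G)$ by some amount in the Lipschitz metric, and $\Min(\phi)$ is the set of points moved the least. Bestvina (\cite{Bes}) reproved the train track theorem of Bestvina and Handel (\cite{BH}) by minimising this displacement. Francaviglia and Martino extended the method to free products, and showed that for irreducible $\phi$ the points of $\Min(\phi)$ are exactly those carrying a train track map (\cite{FM15}, see also~\cite{FM21}).

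The space $\O(\G)$ is a union of simplices, and a simplex may have infinitely many neighbours: given edges $a,b$ at a vertex, one can fold $a$ with $gb$ for any $g$ in the vertex group. Francaviglia, Martino and Syrigos proved in~\cite{FMS20} that $\Min(\phi)$ meets only boundedly many of these neighbours, and they used this in~\cite{FMS26} to show that $\langle\phi\rangle$ acts co-compactly on the volume one part of $\Min(\phi)$. We know of no other proof of local finiteness in the literature.

\subsection*{Main results of the paper}

We reprove the main theorem of~\cite{FMS20} in the following form. Here $D$ is the largest number of orbits of edges in a tree of $\O(\G)$.

\begin{thm*}[Theorem~\ref{locfin} and Corollary~\ref{unif}]
Let $\G$ be a free splitting of a group $G$, and let $\phi\in\Aut(\G)$ be irreducible with minimal displacement $\lambda=\lambda(\phi)>1$. Then $\Min(\phi)$ is uniformly locally finite, in $\O(\G)$ and in the volume one subspace $\O_1(\G)$. More precisely, every simplex is a face of at most
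$$4^{D^2}\bigl(1440\,D^7(1+\lambda)^{2D+2}\bigr)^{2D}$$
simplices that meet $\Min(\phi)$.
\end{thm*}

\begin{rem}
This is slightly more than is proved in~\cite{FMS20}. There the given simplex is assumed to meet $\Min(\phi)$, and the estimates also involve the orders of the finite vertex groups.
\end{rem}

The idea is as follows. All trees in $\O(\G)$ have the same set $V$ of non-free vertices, and $\phi$ permutes $V$. A tree is minimally displaced exactly when this permutation is $\lambda$-Lipschitz. Now fix a tree $X$. A tree $Y$ that collapses to $X$ is determined, up to boundedly many choices, by the turns of $X$ at $V$ that are folded in $Y$. Suppose that $Y\in\Min(\phi)$ and that we know some of these turns. We show that one of the others, if there are any, belongs to a bounded list of \emph{critical} turns. If not, unfolding the unknown turns gives another point of $\Min(\phi)$, and its train track map sends an unknown turn to another unknown turn that is folded $\lambda$ times further. This cannot continue indefinitely. So all the folded turns are found by making fewer than $2D$ choices from bounded lists.

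\begin{rem}
Several ideas come from~\cite{FMS20}: isolating finitely many critical turns, unfolding a collapsed forest, and playing a maximal cancellation against $\lambda>1$ (Lemma~5.2 and Proposition~5.4 in the arXiv version). No result of that paper is used. Segments between non-free vertices already occur among the candidates of~\cite{FM15}.

The simplification comes from working only with such segments, and from defining all critical turns in the one tree $X$, without reference to a metric or a train track map. A segment does not have to be closed up into a legal loop, so there are no surgeries on loops, and finite and infinite vertex groups are treated alike. We also do not need minimal optimal maps and their perturbations, convexity of the displacement, folding paths, the bounded cancellation lemma, or displacement estimates for intermediate simplices.
\end{rem}

\subsection*{Structure of the paper}

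The argument occupies Sections~\ref{prelim} to~\ref{counting}, and its central step is Proposition~\ref{key}. Standard definitions are left to Section~\ref{definitions}, together with the one theorem that we quote.

\section{Preliminaries}\label{prelim}

\begin{conv}
We fix a free splitting $\G$, written $G=G_1*\dots*G_k*F_n$, and an irreducible $\phi\in\Aut(\G)$ with $\lambda=\lambda(\phi)>1$. Points of $\O(\G)$ are regarded as trees.

A non-free vertex is the unique fixed point of its stabiliser. We use this to identify the non-free vertices of all trees in $\O(\G)$ with a single $G$-set $V$, the set of conjugates of the $G_i$. Then $\phi$ permutes $V$, with $\phi(gv)=\phi(g)\phi(v)$. Every map representing $\phi$ restricts to this permutation, and every equivariant map between trees of $\O(\G)$ restricts to the identity of $V$. If $V\neq\emptyset$ then, by minimality, each tree is the convex hull of $V$.
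\end{conv}

\begin{nt} For $X\in\O(\G)$ we use the following terms.
\begin{itemize}
\item $d_X$ is the metric, $[x,y]_X$ is the geodesic from $x$ to $y$, and $\ell_X$ is translation length.
\item A \emph{direction} at a vertex is an oriented edge starting there. The group $G$ acts freely on directions, with at most $2D$ orbits.
\item A \emph{turn} is an unordered pair of distinct directions at the same vertex. It is \emph{non-free} if that vertex is in $V$. We do not identify a turn with its translates.
\end{itemize}
\end{nt}

\begin{lem}\label{lip}
Suppose $V\ne\emptyset$. Then $X\in\Min(\phi)$ if and only if
$$d_X(\phi u,\phi v)\le\lambda\, d_X(u,v)\qquad\text{for all }u,v\in V.$$
\end{lem}
\begin{proof}
If $X\in\Min(\phi)$, then $\phi$ is represented by a $\lambda$-Lipschitz map (Theorem~\ref{tt}). Conversely, the inequality gives, for $g\in G$ and $v\in V$,
$$\ell_X(\phi(g))=\lim_{m\to\infty}\frac{d_X(\phi v,\phi(g^mv))}{m}\le\lambda\lim_{m\to\infty}\frac{d_X(v,g^mv)}{m}=\lambda\,\ell_X(g).$$
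So $\lambda_\phi(X)\le\lambda$, and $\lambda$ is the infimum of $\lambda_\phi$.
\end{proof}

\begin{defn}
A pair $(v,u)$ of distinct points of $V$ is {\bf taut} in $X$ if $d_X(\phi^mv,\phi^mu)=\lambda^md_X(v,u)$ for all $m\ge0$.
\end{defn}

\begin{lem}\label{taut}
Let $X\in\Min(\phi)$ and $v\in V$.
\begin{enumerate}
\item If $(v,u)$ is taut, then so is $(\phi v,\phi u)$, and so is $(v,w)$ for every non-free vertex $w\neq v$ of $[v,u]_X$.
\item Every direction at $v$ is the first edge of $[v,u]_X$ for some taut pair $(v,u)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first claim is clear. For the second, $\phi^m$ multiplies each of $d_X(v,w)$ and $d_X(w,u)$ by at most $\lambda^m$. By the triangle inequality and tautness of $(v,u)$, both factors equal $\lambda^m$.

(2) Let $f$ be the train track map of Theorem~\ref{tt}. Every vertex has two gates, so there is a legal ray, and hence a legal axis by Remark~\ref{axis}. Since $f$ sends legal axes to legal axes, their union is a subforest invariant under $G$ and $f$. By irreducibility it is all of $X$. So the given direction lies on the legal axis of some $g$ and, after inverting $g$ if necessary, it is the first edge of the legal segment $[v,gv]_X$. The map $f^m$ sends this segment to a geodesic that is $\lambda^m$ times as long. Thus $(v,gv)$ is taut.
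\end{proof}

\section{Blow-ups, patterns and unfoldings}\label{blowups}

From now on we fix a simplex $\Delta$ and a tree $X\in\Delta$, whose metric will play no role. A {\bf blow-up} of $X$ is a tree $Y\in\O(\G)$ with an equivariant map $\pi:Y\to X$ that collapses a subforest. The simplices having $\Delta$ as a face are the simplices of the blow-ups. We identify each edge of $X$ with the edge of $Y$ above it, and write $o(a)$ for the origin in $Y$ of a direction $a$ of $X$.

A \emph{branch} of $Y$ is either a fibre $\pi^{-1}(x)$ over a free vertex, or the closure of a component of $\pi^{-1}(v)\setminus\{v\}$ with $v\in V$. Distinct edges of a branch lie in distinct orbits, because an element taking one to another would fix $x$ in the first case, and the edge of the branch at $v$ in the second. In particular branches are finite.

For a non-free turn $\tau=\{a_1,a_2\}$ of $X$ at $v$, let $c_Y(\tau)$ be the length of $[v,o(a_1)]_Y\cap[v,o(a_2)]_Y$. This is the amount by which $\tau$ is folded in $Y$. If $u_1,u_2\in V$ and $[v,u_i]_X$ begins with $a_i$, then
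\begin{equation}\label{gromov}
2c_Y(\tau)=d_Y(v,u_1)+d_Y(v,u_2)-d_Y(u_1,u_2).
\end{equation}

\begin{defn}
A {\bf pattern} is a $G$-invariant equivalence relation $R$ on the directions of $X$ at non-free vertices, such that the directions in any one class are based at the same vertex and lie in distinct orbits. We identify $R$ with the set of turns formed by equivalent directions.
\end{defn}

A class has at most $2D$ elements, so a pattern contains finitely many orbits of turns. Each blow-up $Y$ defines a pattern
$$R_Y=\{\tau: c_Y(\tau)>0\}.$$
Indeed, $\{a_1,a_2\}\in R_Y$ means that $[v,o(a_1)]_Y$ and $[v,o(a_2)]_Y$ begin with the same edge. This condition is transitive, and an element taking $a_1$ to $a_2$ would fix that edge.

The next lemma uses the description of blow-ups by ideal edges, as in~\cite{CV}.

\begin{lem}\label{samepattern}
For every pattern $R$, the blow-ups with $R_Y=R$ lie in at most $4^{D^2}$ simplices.
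\end{lem}
\begin{proof}
Call a \emph{cluster} either an $R$-class or the set of all directions at a free vertex of $X$. Clusters partition the directions, and the directions in a cluster lie in distinct orbits. So a subset of a cluster is determined up to translation by the orbits that it meets. Counting the empty set, there are at most $4^D$ orbits of such subsets.

Each branch of $Y$, with the directions of a cluster attached, is a finite tree without vertices of valence two. Its leaves are labelled by that cluster, and also by $v$ if the branch lies over $v\in V$. Such a tree is determined by the partitions of its leaves that its edges induce. For each collapsed edge we record, equivariantly, a side of its partition that is contained in the cluster. This gives at most $D$ orbits of subsets of clusters, and they determine $Y$ up to edge lengths.
\end{proof}

Given a pattern $R$, cut $X$ open at every non-free vertex, leaving two directions joined exactly when they are $R$-equivalent. The resulting components are subtrees of $X$, which we call the {\bf pieces} of $R$. Every edge lies in exactly one piece. The directions of a piece at any of its non-free vertices form one $R$-class, and a geodesic changes piece exactly when it crosses a non-free turn outside $R$.

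\begin{lem}[Unfolding]\label{unfold}
Let $Y$ be a blow-up and $R\subseteq R_Y$ a pattern. There is $Z\in\O(\G)$ such that, for all $u,u'\in V$:
\begin{enumerate}
\item $d_Z(u,u')=d_Y(u,u')$ if $[u,u']_X$ crosses no turn of $R_Y\setminus R$;
\item for $v\in V\setminus\{u,u'\}$, the segments $[v,u]_Z$ and $[v,u']_Z$ begin with the same edge if and only if $[v,u]_X$ and $[v,u']_X$ begin with $R$-equivalent directions.
\end{enumerate}
In particular, if $[u,u']_X$ changes piece at $v$, then $v\in[u,u']_Z$.
\end{lem}
\begin{proof}
For an $R$-class $C$ at $v$, let $T_C\subset Y$ be the union of the segments $[v,o(a)]_Y$ with $a\in C$. Replace each fibre $\pi^{-1}(v)$, $v\in V$, by the wedge at $v$ of copies of the trees $T_C$, and attach each $a\in C$ to the copy of $o(a)$ in $T_C$. The result is a $G$-tree $Z$ with finitely many orbits of edges and no vertex of valence one, so it is minimal. It maps equivariantly to $Y$, edge to edge, and only $V$ maps to $V$. So its edge stabilisers are trivial and its set of non-free vertices is $V$. After erasing free vertices of valence two, $Z\in\O(\G)$.

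Since $R\subseteq R_Y$, each class $C$ gives exactly one direction of $Z$ at $v$. This proves (2). For (1), compare $[u,u']_Y$ and $[u,u']_Z$ over a non-free turn $\{a_1,a_2\}$ of $[u,u']_X$ at $v$. If the turn is in $R$, both go from $o(a_1)$ to $o(a_2)$ inside one $T_C$. If it is not in $R_Y$, both go from $o(a_1)$ to $v$ and then to $o(a_2)$. Elsewhere the two geodesics are copies of each other.
\end{proof}

\section{Critical turns}\label{critical}

For a piece $P$ of a pattern $R$, let $P^\phi$ be the convex hull in $X$ of $\phi(P\cap V)$. Note that $(gP)^\phi=\phi(g)P^\phi$.

\begin{defn}\label{defcrit}
Let $\tau=\{a_1,a_2\}$ be a turn at $v\in V$, and let $P_i$ be the piece containing $a_i$. We say that $\tau$ is {\bf $R$-critical} if at least one of the following holds:
\begin{enumerate}[(a)]
\item $a_1$ and $a_2$ both lie in $P^\phi$ for some piece $P$;
\item there are $R$-equivalent (possibly equal) directions $b_1,b_2$ at $\phi v$ with $b_i$ in $P_i^\phi$.
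\end{enumerate}
\end{defn}

Informally, a turn is critical if it is crossed by the image of a piece or is folded by $\phi$. The set of $R$-critical turns is $G$-invariant, and depends only on $\Delta$, $\phi$ and $R$.

\begin{prop}\label{key}
Let $Y\in\Min(\phi)$ be a blow-up of $X$, and let $R\subsetneq R_Y$ be a pattern. Then $R_Y\setminus R$ contains an $R$-critical turn.
\end{prop}
\begin{proof}
Suppose that $E=R_Y\setminus R$ contains no $R$-critical turn, and let $Z$ be given by Lemma~\ref{unfold}. Let $u,u'\in V$ lie in a common piece. The non-free turns of $[u,u']_X$ are in $R$, and those of $[\phi u,\phi u']_X$ are critical by (a). So neither segment crosses a turn of $E$, and
\begin{equation}\label{agree}
d_Z(u,u')=d_Y(u,u'),\qquad d_Z(\phi u,\phi u')=d_Y(\phi u,\phi u').
\end{equation}

\emph{Step 1: $Z\in\Min(\phi)$.} By \eqref{agree} and Lemma~\ref{lip} for $Y$, we have $d_Z(\phi u,\phi u')\le\lambda d_Z(u,u')$ whenever $u,u'\in V$ lie in a common piece. For arbitrary $u,u'\in V$, the vertices where $[u,u']_X$ changes piece subdivide $[u,u']_Z$ into segments of this kind, so the inequality holds by summation. Now apply Lemma~\ref{lip} to $Z$.

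\emph{Step 2: an extremal turn.} Call a direction of $X$ \emph{taut} if it is the first edge of $[v,u]_X$ for some pair $(v,u)$ that is taut in $Z$. By Lemmas~\ref{taut}(2) and~\ref{unfold}(2), every $R$-class contains a taut direction. A turn of $E$ stays in $E$ when its directions are replaced by $R$-equivalent ones, so $E$ contains a turn made of two taut directions. Among these turns choose $\tau=\{a_1,a_2\}$ with $c_Y(\tau)$ maximal. This is possible because $E$ consists of finitely many orbits.

Let $v$ be the vertex of $\tau$, and let $(v,u_i)$ be a taut pair such that $[v,u_i]_X$ begins with $a_i$. We may assume that $u_i$ lies in the piece $P_i$ containing $a_i$. Otherwise we replace $u_i$ by the vertex where $[v,u_i]_X$ leaves $P_i$, which lies on $[v,u_i]_Z$, and use Lemma~\ref{taut}(1). By \eqref{agree} and tautness,
$$d_Y(\phi v,\phi u_i)=\lambda\,d_Y(v,u_i)\qquad(i=1,2).$$

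Let $b_i$ be the first edge of $[\phi v,\phi u_i]_X$. It is taut and lies in $P_i^\phi$. Since $\tau$ does not satisfy (b), the directions $b_1,b_2$ form a turn $\tau'\notin R$. By \eqref{gromov} and Lemma~\ref{lip} for $Y$,
\begin{align*}
2c_Y(\tau')&=d_Y(\phi v,\phi u_1)+d_Y(\phi v,\phi u_2)-d_Y(\phi u_1,\phi u_2)\\
&\ge\lambda\bigl(d_Y(v,u_1)+d_Y(v,u_2)-d_Y(u_1,u_2)\bigr)=2\lambda\,c_Y(\tau).
\end{align*}
As $\lambda>1$, we get $c_Y(\tau')>c_Y(\tau)>0$. So $\tau'$ is a turn of $E$ made of taut directions, and this contradicts the choice of $\tau$.
\end{proof}

It remains to count. Fix a map $h:X\to X$ representing $\phi$, and a number $L\geq 1$ such that the image of any edge meets the interiors of at most $L$ edges. Any straight representative admits such an $L$. Put
$$K=40\,D^5L^2.$$

\begin{lem}\label{numcrit}
For every pattern $R$ there are at most $K$ orbits of $R$-critical turns.
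\end{lem}
\begin{proof}
Consider the pairs $(P,b)$, where $P$ is a piece and $b$ is an oriented edge of $P^\phi$, with the action $g(P,b)=(gP,\phi(g)b)$. The set $h(P)$ is connected, so it contains $P^\phi$. Hence the interior of $b$ meets the image of an edge of $P$, and there are at most $N=2DL$ orbits of pairs.

Distinct pairs with the same $b$ lie in distinct orbits, since edge stabilisers are trivial. The same is true of distinct pairs $(P,b),(P,b')$ where $b$ and $b'$ have a common origin. Indeed, if $g\ne1$ took one to the other, then $\phi(g)$ would be elliptic, and so would $g$. As $gP=P$, the vertex fixed by $g$ would lie in $P$, and $g$ would preserve the $R$-class of $P$ at that vertex. The definition of a pattern forbids this.

Thus each edge lies in $P^\phi$ for at most $N$ pieces $P$, and each $P^\phi$ has valence at most $N$ at every vertex. Now fix $a_1$ in Definition~\ref{defcrit}. In case (a) we choose $P$ and then $a_2$, in at most $N\cdot N$ ways. In case (b) we choose $b_1,b_2,P_2,a_2$ in this order, in at most $N\cdot2D\cdot N\cdot2D$ ways. There are at most $2D$ orbits of directions $a_1$, so there are at most $2D\cdot5D^2N^2=K$ orbits of critical turns.
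\end{proof}

\section{Counting simplices in the Minset}\label{counting}

\begin{thm}\label{locfin}
At most $4^{D^2}K^{2D}$ simplices have $\Delta$ as a face and meet $\Min(\phi)$. In particular, $\Min(\phi)$ is locally finite.
\end{thm}
\begin{proof}
Let $Y\in\Min(\phi)$ be a blow-up of $X$, and let $R_0$ be the pattern whose classes are single directions. As long as $R_i\neq R_Y$, Proposition~\ref{key} gives an $R_i$-critical turn $\tau_i\in R_Y\setminus R_i$. Let $R_{i+1}$ be the equivalence relation generated by $R_i$ and the orbit of $\tau_i$. It is invariant and contained in $R_Y$, so it is a pattern.

The two $R_i$-classes joined by $\tau_i$ lie in one $R_Y$-class, and therefore in different orbits. So the number of orbits of classes, initially at most $2D$, drops at each step, and we reach $R_Y$ in fewer than $2D$ steps. Given $R_i$, Lemma~\ref{numcrit} leaves at most $K$ possibilities for $R_{i+1}$. Hence there are at most $1+K+\dots+K^{2D-1}\le K^{2D}$ possibilities for $R_Y$, and Lemma~\ref{samepattern} gives the bound. Finally, $\Delta$ itself has at most $2^D$ faces.
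\end{proof}

For uniformity we only have to control $L$. The proof is a version of Bestvina's thickness argument (\cite[Proposition~10]{Bes}).

\begin{lem}\label{thick}
If some blow-up of $X$ lies in $\Min(\phi)$, then $h$ can be chosen so that $L=6D(1+\lambda)^{D+1}$.
\end{lem}
\begin{proof}
Let $Y\in\Min(\phi)$ be a blow-up, rescaled to volume one, and let $f:Y\to Y$ be a $\lambda$-Lipschitz map representing $\phi$. Let $t_1\le\dots\le t_m$ be the lengths of the orbits of edges of $Y$, and put $s_i=t_1+\dots+t_i$, with $s_0=0$. Take the largest $j\in\{0,\dots,m-1\}$ with $t_{j+1}>\lambda s_j$. Call the edges in the first $j$ orbits \emph{short} and the others \emph{long}. We have $s_{j+1}\le(1+\lambda)t_{j+1}$, and $s_{i+1}\le(1+\lambda)s_i$ for $j<i<m$. As $s_m=1$, long edges have length at least $(1+\lambda)^{-D}$.

Let $A\subsetneq Y$ be the union of the short edges and all the vertices. The image of $f(A)$ in $G\backslash Y$ is compact and has total length at most $\lambda s_j<t_{j+1}$, so it misses an open interval in each long edge. Let $\rho:Y\to Y$ be the equivariant map that fixes $A$, stretches each lift of these intervals over its edge, and sends the rest of that edge to the endpoints. Then $\rho f$ represents $\phi$ and leaves $A$ invariant. By irreducibility $A$ contains no axis, so a geodesic in $A$ has at most $2D$ edges (Remark~\ref{axis}).

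A segment of $Y$ of length at most $2\lambda$ contains at most $M=2\lambda(1+\lambda)^D$ long edges. The number of edges whose interiors it meets is therefore at most
$$M+2D(M+1)+2\le 3D(M+2)\le 6D(1+\lambda)^{D+1}.$$

Choose equivariantly a vertex $\sigma(x)\in\pi^{-1}(x)$ for each vertex $x$ of $X$, with $\sigma(v)=v$ for $v\in V$. Let $h$ be the straight map that agrees with $\pi f\sigma$ on vertices. It represents $\phi$. If $[x,x']_X$ is an edge, then $[\sigma x,\sigma x']_Y$ consists of this edge and at most two geodesics in branches, so it has length at most $2$. Thus $h([x,x']_X)$ is the image under $\pi$ of the segment $[f\sigma x,f\sigma x']_Y$, which has length at most $2\lambda$.
\end{proof}

\begin{cor}\label{unif}
Every simplex of $\O(\G)$, or of $\O_1(\G)$, is a face of at most
$$4^{D^2}\bigl(1440\,D^7(1+\lambda)^{2D+2}\bigr)^{2D}$$
simplices that meet $\Min(\phi)$. Hence $\Min(\phi)$ is uniformly locally finite in both spaces.
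\end{cor}
\begin{proof}
If $\Delta$ is a face of some simplex meeting $\Min(\phi)$, Lemma~\ref{thick} lets us take $K=1440\,D^7(1+\lambda)^{2D+2}$ in Theorem~\ref{locfin}. Adding the at most $2^D$ faces of $\Delta$ bounds the number of all adjacent simplices that meet $\Min(\phi)$. The simplices of $\O_1(\G)$ are the volume one slices of those of $\O(\G)$, and $\Min(\phi)$ is invariant under rescaling, so the same bounds hold in $\O_1(\G)$.
\end{proof}

\section{Definitions and background results}\label{definitions}

More details on this material can be found in~\cite{GL,FM15}.

\begin{defn}
A \emph{free splitting} $\G$ of $G$ is a decomposition $G=G_1*\dots*G_k*F_n$, where $F_n$ is free of rank $n$ and the $G_i$ are arbitrary non-trivial groups. We allow $k=0$. The space $\O(\G)$ consists of the minimal simplicial metric $G$-trees, up to equivariant isometry, in which:
\begin{itemize}
\item edge stabilisers are trivial and there are no inversions;
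\item the non-trivial vertex stabilisers are exactly the conjugates of the $G_i$;
\item every vertex with trivial stabiliser has valence at least three.
\end{itemize}
A vertex is \emph{free} if its stabiliser is trivial, and \emph{non-free} otherwise. The number of orbits of edges in these trees is bounded, and $D$ denotes its maximum. The \emph{volume} of $X$ is the total length of $G\backslash X$, and $\O_1(\G)$ is the set of trees of volume one.
\end{defn}

\begin{rem}\label{axis}
A geodesic with more than $2D$ edges, oriented coherently, contains two oriented edges $e$ and $ge$ with $g\neq1$. Then $g$ is hyperbolic, and its axis is the union of the $\langle g\rangle$-translates of the subsegment that begins with $e$ and ends with $ge$. Every edge and every turn of this axis is a translate of one in the geodesic.
\end{rem}

\begin{defn}
The (open) \emph{simplex} of $X$ is the set of trees obtained from $X$ by varying the edge lengths. Its \emph{faces} are the simplices of $\O(\G)$ obtained by collapsing a $G$-invariant subforest, which may be empty. Two simplices are \emph{adjacent} if one is a face of the other. A subset of $\O(\G)$ or $\O_1(\G)$ is \emph{locally finite} if each simplex is adjacent to only finitely many simplices meeting the subset. It is \emph{uniformly locally finite} if this number is bounded independently of the simplex.
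\end{defn}

\begin{defn}
The group $\Aut(\G)$ consists of the automorphisms of $G$ that permute the conjugacy classes of the $G_i$. A Lipschitz map $f:X\to X$ \emph{represents} $\phi\in\Aut(\G)$ if $f(gx)=\phi(g)f(x)$ for all $g$ and $x$. It is \emph{straight} if it maps each edge to a geodesic at constant speed. We call $\phi$ \emph{reducible} if some map representing it, on some $X\in\O(\G)$, leaves invariant a proper $G$-invariant subforest containing the axis of a hyperbolic element. Otherwise $\phi$ is \emph{irreducible}.
\end{defn}

\begin{defn}
The \emph{displacement} of $X$ and the \emph{minimal displacement} of $\phi$ are
$$\lambda_\phi(X)=\sup_{g\text{ hyperbolic}}\frac{\ell_X(\phi(g))}{\ell_X(g)},\qquad \lambda(\phi)=\inf_{X\in\O(\G)}\lambda_\phi(X).$$
We set $\Min(\phi)=\{X\in\O(\G):\lambda_\phi(X)=\lambda(\phi)\}$.
\end{defn}

\begin{defn}
A \emph{train track structure} on $X$ is a $G$-invariant partition of the directions at each vertex into at least two \emph{gates}. A path is \emph{legal} if it is a geodesic and the two directions of each of its turns lie in different gates.
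\end{defn}

\begin{thm}[{\cite[Theorem~8.19 and Corollary~8.12]{FM15}}]\label{tt}
Let $\phi\in\Aut(\G)$ be irreducible and let $X\in\Min(\phi)$. Then there are a train track structure on $X$ and a straight map $f:X\to X$ representing $\phi$, such that $f$ stretches every edge by the factor $\lambda(\phi)$ and sends legal paths to legal paths.
\end{thm}

Conversely, a tree carrying such a map has displacement at most $\lambda(\phi)$. So $\Min(\phi)$ is the set of these train track points, and Corollary~\ref{unif} applies to it under either description.

\end{document}
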